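\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{\normalfont\scshape Theorem}[section]
\newtheorem*{main}{\normalfont\scshape Main Theorem}
\newtheorem{prop}[thm]{\normalfont\scshape Proposition}
\newtheorem{lem}[thm]{\normalfont\scshape Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{\normalfont\scshape Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\qqq}{\mathfrak{q}}
\newcommand{\ddd}{\mathfrak{d}}
\newcommand{\ccc}{\mathfrak{c}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\quot}{\mathrm{quot}}
\newcommand{\core}{\mathrm{core}}
\newcommand{\ct}{\mathrm{ct}}
\newcommand{\UTor}{U_{\qqq,\ddd}(\ddot{\mathfrak{sl}}_\ell)}

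\begin{document}

\title{Wreath Macdonald eigenstates, one color at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Wreath Macdonald polynomials, quantum toroidal algebra, vertex operators}
\subjclass[2020]{Primary: 05E05, 81R10; Secondary: 33D52.}

\begin{abstract}
We give a short proof of Wen's theorem that the horizontal Heisenberg subalgebra of $\UTor$ acts diagonally on the wreath Macdonald polynomials, together with their existence and their identification with the Fock basis.
The first eigenoperators factor into operators of a single color, and their triangularity then follows from the Pieri rule and a telescoping sum.
\end{abstract}

\maketitle

\section{Introduction}

The modified Macdonald polynomials have two standard descriptions.
They are cut out by two opposite triangularity conditions, and they are the eigenvectors of the constant term of a vertex operator \cite{GH,Haiman}.
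Once the operator is known to be triangular with distinct diagonal entries, linear algebra takes us from one description to the other.
Macdonald's proof of existence is an argument of this kind \cite[VI.4]{Mac}.

Haiman \cite{Haiman} extended the first description to the groups $\ZZ/\ell\ZZ\wr\Sigma_n$.
Their characters are symmetric functions in $\ell$ alphabets $X_i$, one for each \textit{color} $i\in\ZZ/\ell\ZZ$.
Write $\vec{s}_\mu$ for the product of Schur functions given by the $\ell$-quotient of $\mu$, and let $\mu$ run over the partitions with the size and $\ell$-core of $\lambda$.
The \textit{wreath Macdonald polynomial} $H_\lambda$ is asked to satisfy:
\begin{enumerate}
\item the substitution $X_i\mapsto X_i-qX_{i-1}$ takes it into the span of the $\vec{s}_\mu$ with $\mu\ge\lambda$;
\item the substitution $X_i\mapsto X_i-t^{-1}X_{i-1}$ takes it into the span of the $\vec{s}_\mu$ with $\mu\le\lambda$;
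\item it contains the trivial character with coefficient $1$.
\end{enumerate}

These conditions are overdetermined.
Bezrukavnikov and Finkelberg \cite{BF} showed by geometric means that they have a solution.
The second description is due to Wen \cite{Wen}, who found the eigenoperators inside the quantum toroidal algebra $\UTor$.
Explicit constant term and difference operators were then extracted from Wen's theorem by Orr, Shimozono, Wen, and Romero \cite{OSdiff,OSW,OSsurvey,RW}.
Those papers take the theorem as input, and we know of no proof other than the original one.
Here we go in the opposite direction: we check directly that the first constant term operators are triangular, and we deduce the theorem.

\subsection{Statement of the main theorem}
Let $Q$ be the root lattice of $\mathfrak{sl}_\ell$, which indexes the $\ell$-cores.
The vertex representation of $\UTor$ is realized on $W=\Lambda^{\otimes\ell}\otimes\FF[Q]$, where $\FF=\CC(\qqq^{1/2},\ddd^{1/2})$ and
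\[
q=\qqq\ddd,\qquad t=\qqq\ddd^{-1}.
\]
We place $H_\lambda$ in the summand of $\core(\lambda)$.
Miki's automorphism $\varpi$ carries the vertical Heisenberg subalgebra to the horizontal one.
Tsymbaliuk \cite{Tsym,TsymBook} constructed an isomorphism $\mathrm{T}$ from the $\varpi$-twist of $W$ to the Fock representation $\mathcal{F}$, which comes with a basis $\{|\lambda\rangle\}$.
The following combines the Main Theorem of \cite{Wen} with its precise form in Section 3.5 of \textit{loc.\ cit.}

\begin{main}
Let $\ell\ge3$.
The wreath Macdonald polynomials exist, and they form a basis of $W$ in which the horizontal Heisenberg subalgebra acts diagonally.
Moreover, $\mathrm{T}(H_\lambda)\in\FF^\times|\lambda\rangle$ for every partition $\lambda$.
\end{main}

\subsection{Strategy of the proof}
The proof in \cite{Wen} transports conditions (1) and (2) to $\mathcal{F}$.
This requires control of horizontal Heisenberg elements of every degree, which is obtained from Negu\c{t}'s shuffle realization, factorizations of $R$-matrices, and Gordon filtrations.
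A separate analysis of tableaux then produces the dominance order.

We stay in $W$ and use only the $\ell$ horizontal Heisenberg generators of degree one.
They act by combinations of constant term operators $D_0,\ldots,D_{\ell-1}$, and it suffices to show that each $D_p$ preserves the subspaces described in (1) and (2) and to find its diagonal entries.
This rests on two observations.

The first is that $q$ and $t^{-1}$ are the two roots $u$ of
\begin{equation}\label{Roots}
q/u+ut=1+qt.
\end{equation}
For this reason, each of Haiman's substitutions separates the colors in $D_p$.
It turns $D_p$ into the trace of a product of $\ell$ infinite matrices, whose entries $L_{a,b}$ act on a single copy of $\Lambda$.

The second is that dominance can be tested one color at a time, provided that we measure it by summing a convex function $\phi$ over the beads of a Maya diagram.
For the first substitution, the Pieri rule implies that $L_{a,b}$ raises this sum by at least $\phi(b)-\phi(a)$.
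In a trace, these bounds add up to zero.
The second substitution is the transposed picture.

From symmetric function theory we use the Pieri rule and Bernstein's formula.
From quantum algebra we use the formulas defining the two representations, and Miki's automorphism with its known values in degree one.
The map $\mathrm{T}$ enters only in the last assertion of the Main Theorem, which cannot be stated without it.
We adopt the conventions of \cite{Wen} but do not rely on its arguments.

\subsection{Further directions}
Theorem \ref{Eigen}, which gives existence and the eigenvalue equations for $D_p$, holds for every $\ell\ge1$.
For $\ell=2$, eigenoperator formulas of this type are stated as an expectation in \cite{RW}.
The toroidal algebra has a different presentation in that case, and we do not treat it.
Our telescoping argument is also insensitive to which component of the $\ell$-quotient is assigned to which alphabet.
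It should therefore be useful for the more general polynomials attached to affine permutations in \cite{OSsurvey}.

\subsection{Outline of the paper}
Section \ref{Bosons} contains the facts on partitions that we need and the definition of $H_\lambda$.
In Section \ref{Operators}, we prove the triangularity of $D_p$ and construct $H_\lambda$.
Section \ref{Toroidal} locates $D_p$ in the toroidal algebra and finishes the proof.

\subsection{Notation}
The transpose of a partition $\lambda$ is ${}^t\lambda$, and $\ge$ is the dominance order on partitions of equal size.
A \textit{node} is a pair $\square=(a,b)$ of positive integers, and it lies in $\lambda$ if $a\le\lambda_b$.
Its \textit{content} and \textit{character} are
\[
\ct(\square)=b-a,\qquad\chi_\square=q^{a-1}t^{b-1}.
\]
Colors are represented by $0,\ldots,\ell-1$, and $\delta_{i<p}$ is $1$ or $0$ according to whether $i<p$.

We use plethystic notation, treating $q$, $t$, and the formal variables as letters, and we set $\Omega[Y]=\exp\sum_{k>0}p_k[Y]/k$.
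Thus $\Omega[x]=(1-x)^{-1}$ for a monomial $x$.

In order to sum geometric series in $q$ and $t$, we extend scalars from $\FF$ to $\KK=\CC(\ddd^{1/2})((\qqq^{1/2}))$.
The matrix entries of our operators in variables $z_i$ will lie in the ring $\CC(\ddd^{1/2})[z_i^{\pm1}]((\qqq^{1/2}))$, where $1-qz_i/z_j$ and $1-tz_i/z_j$ are invertible.
An element $F$ of this ring has a constant term $[F]_0\in\KK$ with respect to the $z_i$.
All infinite sums of scalars below converge $\qqq$-adically.

\section{Bosons}\label{Bosons}

In this section and the next, $\ell\ge1$ is arbitrary.

\subsection{Maya diagrams}
The \textit{white beads} of $\lambda$ are the integers
\[
y_j(\lambda)=j-1-\lambda_j\qquad(j\ge1),
\]
which increase with $j$.
The remaining integers are the \textit{black beads}; they are the numbers ${}^t\lambda_j-j$ \cite[I.1]{Mac}.
For each color $i$, there are a unique integer $c_i$ and a unique partition $\lambda^i$ such that
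\begin{equation}\label{Quot}
k\hbox{ is white for }\lambda^i\quad\Longleftrightarrow\quad i+\ell(k+c_i)\hbox{ is white for }\lambda.
\end{equation}
We set $\quot(\lambda)=(\lambda^0,\ldots,\lambda^{\ell-1})$ and $\core(\lambda)=(c_0,\ldots,c_{\ell-1})$.
This gives a bijection from partitions to pairs consisting of an $\ell$-tuple of partitions and an element of $Q=\{(c_i)\in\ZZ^\ell:\sum c_i=0\}$.
The number $|\lambda|-\ell\sum_i|\lambda^i|$ depends only on $\core(\lambda)$; see \cite[I.1, Example 8]{Mac}.
We write $\mu\ge_\ell\lambda$ if $\mu\ge\lambda$ and the cores agree.

Let $\chi_\lambda(k)$ be the character of the first node of content $k$ outside $\lambda$.
The characters of all nodes of content $k$ outside $\lambda$ then sum to $\chi_\lambda(k)/(1-qt)$.

\begin{lem}\label{CharLem}
For a color $p$ and $m\in\ZZ$, we have $\chi_\lambda(p+\ell m)=\prod_i\chi_{\lambda^i}(m-c_i+\delta_{i<p})$.
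\end{lem}

\begin{proof}
If $(a,b)$ is the first node of content $k$ outside $\lambda$, then $b$ is the least $j$ with $j-k>\lambda_j$, and $a$ is the least $j$ with $j+k>{}^t\lambda_j$.
Hence
\[
\chi_\lambda(k)=q^{\#\{\text{black beads}\,\ge\,k\}}\,t^{\#\{\text{white beads}\,<\,k\}}.
\]
Now sort the beads by (\ref{Quot}), noting that $i+\ell(k+c_i)\ge p+\ell m$ if and only if $k\ge m-c_i+\delta_{i<p}$.
\end{proof}

\subsection{Convex functions}
A function $\phi:\ZZ\to\RR$ is \textit{convex} if its increments are nondecreasing.
Equivalently,
\begin{equation}\label{Convex}
r\mapsto\phi(r+x')-\phi(r+x)\quad\hbox{is nondecreasing whenever }x'\ge x.
\end{equation}
Define the finite sum
\begin{equation}\label{Energy}
E_\phi(\lambda)=\sum_{j\ge1}\big(\phi(y_j(\lambda))-\phi(j-1)\big)=\sum_{\square\in\lambda}\big(\phi(\ct(\square)-1)-\phi(\ct(\square))\big).
\end{equation}
Part (1) of the next lemma is the usual convexity test for majorization, and part (3) is Szeg\H{o}'s inequality \cite{Szego}.

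\begin{lem}\label{ConvexLem}
The following hold.
\begin{enumerate}
\item If $E_\phi(\mu)\ge E_\phi(\lambda)$ for all convex $\phi$, then $\mu\ge\lambda$.
\item If $\lambda$ and $\mu$ both have core $(c_i)$, and $\phi_i(k)=\phi(i+\ell(k+c_i))$, then
\[
E_\phi(\mu)-E_\phi(\lambda)=\sum_i\big(E_{\phi_i}(\mu^i)-E_{\phi_i}(\lambda^i)\big).
\]
\item If $\phi$ is convex and $x_0\le x_1\le\cdots\le x_{2N}$ are integers, then $\sum_k(-1)^k\phi(x_k)\ge\phi\big(\sum_k(-1)^kx_k\big)$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), the functions $\phi(x)=\pm x$ give $|\mu|=|\lambda|$.
With $y=y_k(\mu)$ and $\phi(x)=\max(y-x,0)$, we get
\[
\sum_{j\le k}(y-y_j(\mu))=\sum_j\phi(y_j(\mu))\ge\sum_j\phi(y_j(\lambda))\ge\sum_{j\le k}(y-y_j(\lambda)),
\]
which says that $\mu_1+\cdots+\mu_k\ge\lambda_1+\cdots+\lambda_k$.

The left side of (2) is the sum of $\phi$ over the beads that are white only for $\mu$, minus its sum over those that are white only for $\lambda$.
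Sorting them by (\ref{Quot}) gives the right side.

For (3), we have $\phi(x_2)-\phi(x_0-x_1+x_2)\ge\phi(x_1)-\phi(x_0)$ by (\ref{Convex}).
Replace $x_0,x_1,x_2$ by the single number $x_0-x_1+x_2\le x_2$ and induct on $N$.
\end{proof}

\subsection{Wreath Macdonald polynomials}
Let $\Lambda$ be the ring of symmetric functions over $\KK$, and let $X_i$ be the alphabet of the $i$th factor of $\Lambda^{\otimes\ell}$.
The space $W=\bigoplus_{\alpha\in Q}\Lambda^{\otimes\ell}\otimes e^\alpha$ has the basis
\[
\vec{s}_\lambda=\prod_is_{\lambda^i}[X_i]\otimes e^{\core(\lambda)}.
\]
For $u\in\{q,t^{-1}\}$, let $\Phi_u$ act on each summand by the substitution $X_i\mapsto X_i-uX_{i-1}$.
Its inverse is
\begin{equation}\label{PhiInv}
X_i\mapsto\frac{X_i+uX_{i-1}+\cdots+u^{\ell-1}X_{i-\ell+1}}{1-u^\ell}.
\end{equation}
Set
\[
W^{\ge\lambda}=\mathrm{span}\{\Phi_q^{-1}\vec{s}_\mu:\mu\ge_\ell\lambda\},\qquad
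W^{\le\lambda}=\mathrm{span}\{\Phi_{t^{-1}}^{-1}\vec{s}_\mu:\mu\le_\ell\lambda\}.
\]

\begin{defn}\label{MacDef}
Let $n=\sum_i|\lambda^i|$.
The \textit{wreath Macdonald polynomial} $H_\lambda$ is the element of $W^{\ge\lambda}\cap W^{\le\lambda}$ in which the trivial character $s_{(n)}[X_0]\otimes e^{\core(\lambda)}$ has coefficient $1$.
\end{defn}

\noindent Existence and uniqueness are part of Theorem \ref{Eigen}.

\begin{rem}
In \cite{Wen}, $\Phi_u$ is introduced as the tensor product with $\sum_k(-u)^k\bigwedge^k\mathfrak{h}_n^*$, where $\mathfrak{h}_n$ is the reflection representation.
To compare, write $p_k[X_i]=\ell^{-1}\sum_{\zeta^\ell=1}\zeta^iP_k(\zeta)$.
Under the Frobenius characteristic \cite[I, Appendix B]{Mac}, the indicator function of a conjugacy class is a multiple of $\prod P_k(\zeta)$, with one factor for each cycle of length $k$ and cycle product $\zeta$.
The virtual character above takes the value $\prod(1-u^k\zeta^{-1})$ on this class.
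Tensoring with it is therefore the substitution $P_k(\zeta)\mapsto(1-u^k\zeta^{-1})P_k(\zeta)$, which is $\Phi_u$.
\end{rem}

\section{Eigenoperators}\label{Operators}

\subsection{Separating the colors}
Take one variable $z_i$ for each color.
For $g\in\Lambda^{\otimes\ell}$ and $\alpha=(c_i)\in Q$, define
\begin{equation}\label{DSeries}
\DD(z)(g\otimes e^\alpha)=\prod_i\frac{(z_i/z_{i+1})^{c_i}\,\Omega[-z_iX_i]}{(1-qz_{i+1}/z_i)(1-tz_i/z_{i+1})}\cdot
g\left[X_j\mapsto X_j+\frac{1+qt}{z_j}-\frac{q}{z_{j-1}}-\frac{t}{z_{j+1}}\right]\otimes e^\alpha,
\end{equation}
where the substitution is made for all $j$.
Our eigenoperators are
\[
D_p=(1-qt)^{\ell-1}\left[\frac{z_p}{z_0}\,\DD(z)\right]_0\qquad(p\in\ZZ/\ell\ZZ).
\]
Operators of this form appear in \cite{OSW,OSsurvey,RW}.

For $u\in\{q,t^{-1}\}$, define operators $L^u_{a,b}$ on $\Lambda$ by
\begin{equation}\label{LDef}
L^u(z,w)g=\sum_{a,b\in\ZZ}z^aw^{-b}L^u_{a,b}\,g=\frac{\Omega[(uw-z)X]}{(1-qw/z)(1-tz/w)}\;g\left[X+\frac{q}{uz}-\frac{t}{w}\right].
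\end{equation}

\begin{lem}\label{Factor}
Fix a color $p$ and $\alpha=(c_i)\in Q$, and let $d_i=c_i-\delta_{i<p}$.
On $\Lambda^{\otimes\ell}\otimes e^\alpha$, we have
\begin{equation}\label{Trace}
\Phi_uD_p\Phi_u^{-1}=(1-qt)^{\ell-1}\sum_{m_0,\ldots,m_{\ell-1}\in\ZZ}\ \bigotimes_{i=0}^{\ell-1}L^u_{m_i-d_i,\,m_{i+1}-d_i},\qquad m_\ell:=m_0.
\end{equation}
\end{lem}

\begin{proof}
The map $\Phi_u$ sends $\prod_i\Omega[-z_iX_i]$ to $\prod_i\Omega[(uz_{i+1}-z_i)X_i]$.
Adding $q/(uz_i)-t/z_{i+1}$ to every $X_i$ changes $X_i-uX_{i-1}$ by
\[
\frac{q/u+ut}{z_i}-\frac{q}{z_{i-1}}-\frac{t}{z_{i+1}}.
\]
By (\ref{Roots}), this is the shift in (\ref{DSeries}).
Hence $\Phi_u\DD(z)\Phi_u^{-1}=\bigotimes_i(z_i/z_{i+1})^{c_i}L^u(z_i,z_{i+1})$.
Multiplication by $z_p/z_0$ replaces each $c_i$ with $d_i$, after which the coefficient of $z_i^mz_{i+1}^{-m'}$ in the $i$th factor is $L^u_{m-d_i,m'-d_i}$.
Now take the constant term.
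\end{proof}

\subsection{One color}

\subsubsection{Removing and inserting a bead}
The series $L^q(z,w)$ is built from the two vertex operators
\[
A(z)g=\sum_az^aA_ag=\Omega[-zX]\,g[X+1/z],\qquad
C(w)g=\sum_bw^{-b}C_bg=\Omega[qwX]\,g[X-t/w].
\]
Their action on Schur functions is classical:
\begin{align}
A(z)s_\nu&=\sum_{j\ge1}(-1)^{j-1}z^{y_j(\nu)}s_{\nu^{[j]}},\qquad
\nu^{[j]}:=(\nu_1+1,\ldots,\nu_{j-1}+1,\nu_{j+1},\nu_{j+2},\ldots),\label{Bernstein}\\
C(w)s_\rho&=\sum_{\sigma,\mu}(-t/w)^{|\rho/\sigma|}(qw)^{|\mu/\sigma|}s_\mu.\label{Pieri}
\end{align}
In (\ref{Pieri}), which is the Pieri rule, $\rho/\sigma$ runs over vertical strips and $\mu/\sigma$ over horizontal strips.
Equation (\ref{Bernstein}) is the Hall adjoint of Bernstein's formula $\Omega[X/z]\,s_\rho[X-z]=\sum_nz^{-n}s_{(n,\rho)}$ \cite[I.5, Example 29]{Mac}.
Indeed, sorting the rows of the Jacobi--Trudi determinant $s_{(n,\rho)}$ shows that it involves $s_\nu$ exactly when $(n,\rho)=(-y_j(\nu),\nu^{[j]})$ for some $j$, and that it then equals $(-1)^{j-1}s_\nu$.

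\begin{lem}\label{BeadLem}
Let $\phi$ be convex and put $\phi^+(x)=\phi(x+1)$.
\begin{enumerate}
\item If $s_\rho$ occurs in $A_as_\nu$, then $E_{\phi^+}(\rho)-E_\phi(\nu)=\phi(0)-\phi(a)$.
\item If $s_\mu$ occurs in $C_bs_\rho$, then $E_\phi(\mu)-E_{\phi^+}(\rho)\ge\phi(b)-\phi(0)$.
\end{enumerate}
\end{lem}

\begin{proof}
For any partitions $\mu,\rho$ and all large $N$,
\begin{equation}\label{Alternate}
E_\phi(\mu)-E_{\phi^+}(\rho)+\phi(0)=\sum_{k=1}^{N+1}\phi(y_k(\mu))-\sum_{k=1}^N\phi(y_k(\rho)+1).
\end{equation}
In (1), formula (\ref{Bernstein}) says that the numbers $y_k(\rho)+1$ are the white beads of $\nu$ other than $a$.
So for $\mu=\nu$ the right side of (\ref{Alternate}) is $\phi(a)$.

In (2), formula (\ref{Pieri}) gives $\mu_k\ge\sigma_k\ge\rho_k-1$ and $\rho_k\ge\sigma_k\ge\mu_{k+1}$.
Thus the beads interlace:
\[
y_1(\mu)\le y_1(\rho)+1\le y_2(\mu)\le\cdots\le y_N(\rho)+1\le y_{N+1}(\mu).
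\]
The alternating sum of this sequence is $|\rho|-|\mu|=b$.
By Lemma \ref{ConvexLem}(3), the right side of (\ref{Alternate}) is at least $\phi(b)$.
\end{proof}

\subsubsection{Matrix entries}
We can now describe the support and the diagonal of $L^u_{a,b}$.

\begin{prop}\label{OneColor}
Let $\phi$ be convex and $\epsilon\in\{0,1\}$.
\begin{enumerate}
\item If $s_\mu$ occurs in $L^q_{a,b}s_\nu$, then
\[
E_\phi(\mu)-E_\phi(\nu)\ge\phi(b-\epsilon)-\phi(a-\epsilon).
\]
If $s_\mu$ occurs in $L^{t^{-1}}_{a,b}s_\nu$, then the same holds with $\le$.
\item For both values of $u$, the coefficient of $s_\nu$ in $L^u_{a,b}s_\nu$ is $\delta_{a,b}\,\chi_\nu(a)/(1-qt)$.
\end{enumerate}
\end{prop}

\begin{proof}
First let $u=q$ and write $L=L^q$.
Composing the definitions of $A$ and $C$ in the two orders gives
\begin{equation}\label{Orders}
C(w)A(z)=(1-qw/z)L(z,w),\qquad A(z)C(w)=(1-tz/w)L(z,w).
\end{equation}
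That is, $C_bA_a=L_{a,b}-qL_{a+1,b+1}$ and $A_aC_b=L_{a,b}-tL_{a-1,b-1}$.
We can solve for $L_{a,b}$ in two ways:
\begin{equation}\label{TwoWays}
(1-qt)L_{a,b}=C_bA_a+qA_{a+1}C_{b+1}=tC_{b-1}A_{a-1}+A_aC_b.
\end{equation}
Adding the two parts of Lemma \ref{BeadLem}, we see that $C_bA_a$ raises $E_\phi$ by at least $\phi(b)-\phi(a)$.
So does $A_{a+1}C_{b+1}$, by the same lemma applied to $x\mapsto\phi(x-1)$.
The two expressions in (\ref{TwoWays}) therefore give (1) for $\epsilon=0$ and $\epsilon=1$, respectively.

For (2), take $\rho=\nu^{[j]}$ and $\mu=\nu$ in (\ref{Pieri}).
For $k<j$ we need $\nu_k=\rho_k-1\le\sigma_k\le\nu_k$, and for $k\ge j$ we need $\nu_{k+1}\le\sigma_k\le\rho_k=\nu_{k+1}$.
So the only $\sigma$ is $\nu$ with its $j$th row deleted, and it contributes $(-t/w)^{j-1}(qw)^{\nu_j}$.
By (\ref{Bernstein}) and (\ref{Orders}), the coefficient of $s_\nu$ in $L(z,w)s_\nu$ is
\[
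\frac{1}{1-qw/z}\sum_{j\ge1}(tz/w)^{j-1}(qw/z)^{\nu_j}=\sum_{\square\notin\nu}\chi_\square\,(z/w)^{\ct(\square)}.
\]
This proves (2) for $u=q$.

For $u=t^{-1}$, we transpose.
Conjugation by the automorphism $g\mapsto g[-tX]$, which sends $s_\nu$ to $(-t)^{|\nu|}s_{{}^t\nu}$, turns $L^{t^{-1}}(z,w)$ into
\[
g\mapsto\frac{\Omega[(tz-w)X]}{(1-qw/z)(1-tz/w)}\;g\left[X+\frac1w-\frac qz\right].
\]
This is $L^q(z,w)$ with $q\leftrightarrow t$ and $z\leftrightarrow w$.
Thus $L^{t^{-1}}_{a,b}$ becomes $L^q_{-b,-a}$ with $q\leftrightarrow t$.
Since $q\leftrightarrow t$ takes $\chi_{{}^t\nu}(-a)$ to $\chi_\nu(a)$, we obtain (2).
The convex function $\tilde\phi(x)=\phi(-1-x)$ satisfies $E_{\tilde\phi}({}^t\nu)=-E_\phi(\nu)$ by (\ref{Energy}).
So the inequality for $L^q_{-b,-a}$, applied with $\tilde\phi$ and $1-\epsilon$, reads $E_\phi(\nu)-E_\phi(\mu)\ge\phi(a-\epsilon)-\phi(b-\epsilon)$, which is (1).
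\end{proof}

\subsection{Triangularity}
For a color $p$, set
\[
\beta_p(\lambda)=\sum_{\substack{\square\notin\lambda\\ \ct(\square)\equiv p\bmod\ell}}\chi_\square,\qquad
\beta(\lambda)=\sum_p\beta_p(\lambda)=\frac{1}{(1-q)(1-t)}-\sum_{\square\in\lambda}\chi_\square.
\]
Note that $\beta(\lambda)$ determines $\lambda$.

\begin{prop}\label{Triangular}
We have
\begin{align*}
\Phi_qD_p\Phi_q^{-1}\,\vec{s}_\lambda&\in\beta_p(\lambda)\vec{s}_\lambda+\mathrm{span}\{\vec{s}_\mu:\mu>_\ell\lambda\},\\
\Phi_{t^{-1}}D_p\Phi_{t^{-1}}^{-1}\,\vec{s}_\lambda&\in\beta_p(\lambda)\vec{s}_\lambda+\mathrm{span}\{\vec{s}_\mu:\mu<_\ell\lambda\}.
\end{align*}
\end{prop}

\begin{proof}
Let $u=q$, and suppose that $\vec{s}_\mu$ occurs when the term of (\ref{Trace}) indexed by $(m_i)$ is applied to $\vec{s}_\lambda$.
Then $\mu$ and $\lambda$ have the same core $(c_i)$.
Let $\phi$ be convex and let $\phi_i$ be as in Lemma \ref{ConvexLem}(2).
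Proposition \ref{OneColor}(1), applied to the convex function $\phi_i$, gives
\begin{equation}\label{Local}
E_{\phi_i}(\mu^i)-E_{\phi_i}(\lambda^i)\ge\phi(r+\ell m_{i+1})-\phi(r+\ell m_i)
\end{equation}
for the two values $r=i+\ell(\delta_{i<p}-\epsilon)$.
These are $i$ and $i+\ell$ if $i<p$, and they are $i-\ell$ and $i$ if $i\ge p$.
In both cases, $p$ lies between them.
The right side of (\ref{Local}) is monotone in $r$ by (\ref{Convex}), so (\ref{Local}) also holds for $r=p$.
With this common value of $r$, the sum over $i$ telescopes:
\[
E_\phi(\mu)-E_\phi(\lambda)\ge\sum_i\big(\phi(p+\ell m_{i+1})-\phi(p+\ell m_i)\big)=0.
\]
Hence $\mu\ge\lambda$ by Lemma \ref{ConvexLem}(1).
For $u=t^{-1}$, these inequalities are reversed and $\mu\le\lambda$.

By Proposition \ref{OneColor}(2), only the terms with all $m_i$ equal contribute to the coefficient of $\vec{s}_\lambda$.
By Lemma \ref{CharLem}, that coefficient is
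\[
\frac{1}{1-qt}\sum_{m\in\ZZ}\prod_i\chi_{\lambda^i}(m-d_i)=\sum_{m\in\ZZ}\frac{\chi_\lambda(p+\ell m)}{1-qt}=\beta_p(\lambda).\qedhere
\]
\end{proof}

\subsection{Existence}

\begin{thm}\label{Eigen}
For every $\ell\ge1$, the polynomials $H_\lambda$ exist, are unique, and have coefficients in $\CC(q,t)$.
They form a basis of $W$, and $D_pH_\lambda=\beta_p(\lambda)H_\lambda$ for all $p$.
\end{thm}

\begin{proof}
The $\vec{s}_\mu$ with a given core and size span a finite-dimensional space that is stable under $\Phi_q$ and $\Phi_{t^{-1}}$.
By Proposition \ref{Triangular}, the operator $D=\sum_pD_p$ is triangular on this space, with the distinct diagonal entries $\beta(\mu)$.
So $W$ is the direct sum of eigenlines $\mathcal{L}_\mu$, on which $D$ acts by $\beta(\mu)$.
The same proposition shows that $W^{\ge\lambda}$ and $W^{\le\lambda}$ are $D$-stable and lists the eigenvalues on each.
Therefore
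\[
W^{\ge\lambda}=\bigoplus_{\mu\ge_\ell\lambda}\mathcal{L}_\mu,\qquad
W^{\le\lambda}=\bigoplus_{\mu\le_\ell\lambda}\mathcal{L}_\mu,\qquad
W^{\ge\lambda}\cap W^{\le\lambda}=\mathcal{L}_\lambda.
\]
Each $D_p$ preserves both subspaces, so it preserves $\mathcal{L}_\lambda$.
This line maps isomorphically onto $W^{\ge\lambda}/\sum_{\mu>_\ell\lambda}W^{\ge\mu}$, where $D_p$ acts by $\beta_p(\lambda)$.

It remains to see that the trivial character occurs in $\mathcal{L}_\lambda$.
Both $W^{\ge\lambda}$ and $W^{\le\lambda}$ are defined over $\CC(q,t)$.
So $\mathcal{L}_\lambda$ has a generator $h$ whose coordinates in the basis $\{\vec{s}_\mu\}$ lie in $\CC[q,t]$ and have no common factor.
Its specialization $\bar h$ at $t=q^{-1}$ is nonzero.
Since $\Phi_{t^{-1}}$ specializes to $\Phi_q$, the vector $\Phi_q\bar h$ involves only those $\vec{s}_\mu$ with both $\mu\ge\lambda$ and $\mu\le\lambda$.
Thus $\bar h$ is a nonzero multiple of $\Phi_q^{-1}\vec{s}_\lambda$.

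The coefficient of $s_{(n)}[X_0]$ in a function of degree $n$ is its value at $X_i=\delta_{i,0}$.
By (\ref{PhiInv}), the value of $\Phi_q^{-1}\vec{s}_\lambda$ there is
\[
\prod_is_{\lambda^i}(q^i,q^{i+\ell},q^{i+2\ell},\ldots)\ne0.
\]
So the trivial character occurs in $h$, and exactly one multiple of $h$ satisfies Definition \ref{MacDef}.
\end{proof}

\section{Quantum toroidal algebra}\label{Toroidal}

From now on, $\ell\ge3$.

\subsection{Recollections}
We use the presentation of $\UTor$ in \cite{Tsym,Wen}, omitting the grading operators.
It has generators $e_{i,k}$, $f_{i,k}$, $\psi_{i,0}^{\pm1}$, $\gamma^{\pm1/2}$, and $b_{i,k}$ for $k\ne0$, where $i$ is a color.
The $b_{i,k}$ generate the \textit{vertical Heisenberg subalgebra} $\ddot U^0$.
We write $f_i(z)=\sum_kf_{i,k}z^{-k}$ and $[x,y]_v=xy-vyx$.
Everything that we need about this algebra is stated in this subsection.

\subsubsection{Vertex representation}
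Saito's action on $W$ \cite{Saito} is defined over $\FF$ and depends on constants $\ccc_i\in\CC^\times$.
The element $\psi_{0,0}\cdots\psi_{\ell-1,0}$ acts by $1$.
For $k>0$, let $[k]=(\qqq^k-\qqq^{-k})/(\qqq-\qqq^{-1})$.
Then
\begin{gather*}
b_{i,-k}=\frac{[k]}{k}\,p_k[X_i],\qquad
b_{i,k}=[k]\left((\qqq^k+\qqq^{-k})\frac{\partial}{\partial p_k[X_i]}-\ddd^{k}\frac{\partial}{\partial p_k[X_{i+1}]}-\ddd^{-k}\frac{\partial}{\partial p_k[X_{i-1}]}\right),\\
f_i(z)=\frac{(-1)^{\ell\delta_{i,0}}}{\ccc_i}\exp\left(-\sum_{k>0}\frac{\qqq^{k/2}}{[k]}b_{i,-k}z^k\right)\exp\left(\sum_{k>0}\frac{\qqq^{k/2}}{[k]}b_{i,k}z^{-k}\right)e^{-\alpha_i}z^{1-H_{i,0}}.
\end{gather*}
With $w=\qqq^{1/2}z$, the four operators in $f_i(z)$ act as follows.
\begin{enumerate}
\item The first exponential multiplies by $\Omega[-wX_i]$.
\item The second adds $-t/w$, $(1+qt)/w$, and $-q/w$ to $X_{i-1}$, $X_i$, and $X_{i+1}$, respectively.
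\item The element $e^{-\alpha_i}$ of the twisted group algebra of $Q$ lowers $c_{i-1}$ by $1$ and raises $c_i$ by $1$, up to a sign.
The elements $e^{-\alpha_i}$ and $e^{-\alpha_j}$ anticommute if $j=i\pm1$ and commute otherwise.
The product of all $\ell$ of them is $\pm1$.
\item On the summand of $\alpha=(c_j)$, the operator $z^{1-H_{i,0}}$ is the scalar $z^{1+c_i-c_{i-1}}\ddd^{-(c_{i-1}+c_i)/2}$.
(In \cite{Tsym,Wen}, this is written using $\alpha=\sum_jn_j\alpha_j$ with $n_0=0$; one has $c_j=n_{j+1}-n_j$.)
\end{enumerate}

\subsubsection{Miki's automorphism}\label{MikiSec}
Miki's automorphism $\varpi$ \cite{Miki} induces a map from the quotient of $\UTor$ by $\gamma^{1/2}=1$ to its quotient by $\psi_{0,0}\cdots\psi_{\ell-1,0}=1$.
The $b_{i,k}$ commute in the first quotient, and the second acts on $W$.
So the \textit{horizontal Heisenberg subalgebra} $\varpi(\ddot U^0)$ acts on $W$ by commuting operators.
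Its generators of degree one are nested commutators.
If we abbreviate
\[
\{x_1,\ldots,x_\ell\}=\big[[\cdots[[x_1,x_2]_\qqq,x_3]_\qqq,\ldots,x_{\ell-1}]_\qqq,x_\ell\big]_{\qqq^2},
\]
then by \cite[Proposition 2.6]{Tsym},
\begin{equation}\label{MikiB}
\begin{aligned}
\varpi(b_{p,1})&=-(-\ddd)^{-p}\,\{f_{0,0},\ f_{\ell-1,0},\ldots,f_{p+1,0},\ f_{1,0},\ldots,f_{p-1,0},\ f_{p,0}\}\qquad(p\ne0),\\
\varpi(b_{0,1})&=-(-\ddd)^{1-\ell}\,\{f_{1,1},\ f_{2,0},\ldots,f_{\ell-1,0},\ f_{0,-1}\}.
\end{aligned}
\end{equation}

\begin{rem}
In \cite{Wen}, the name horizontal Heisenberg subalgebra is introduced for $\varpi^{-1}(\ddot U^0)$, the copy through which the bosons act on $\mathcal{F}$.
The copy that is diagonalized on $W$ by the precise theorem in Section 3.5 of \textit{loc.\ cit.} is $\varpi(\ddot U^0)$, as it is here.
\end{rem}

\subsubsection{Fock representation}\label{FockSec}
The highest weight Fock representation $\mathcal{F}$, denoted $\tau^-_{0,\upsilon}$ in \cite{Wen}, depends on a parameter $\upsilon\in\FF^\times$.
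The current $\psi_{p,0}\exp\big((\qqq-\qqq^{-1})\sum_{k>0}b_{p,k}z^{-k}\big)$ acts on $|\lambda\rangle$ by
\begin{equation}\label{FockWt}
\prod_{\square\text{ addable}}\frac{\qqq z-\qqq^{-1}\chi_\square\upsilon}{z-\chi_\square\upsilon}\prod_{\square\text{ removable}}\frac{\qqq^{-1}z-\qqq\chi_\square\upsilon}{z-\chi_\square\upsilon},
\end{equation}
where the products are over nodes of content congruent to $p$.
Tsymbaliuk's theorem (\cite{Tsym}, in the corrected form of \cite[3.4.3]{TsymBook}) provides a value of $\upsilon$ and a linear isomorphism $\mathrm{T}:W\to\mathcal{F}$ such that
\[
\mathrm{T}(1\otimes e^0)=|\varnothing\rangle,\qquad\mathrm{T}\circ\varpi(x)=x\circ\mathrm{T}\quad\hbox{for all }x.
\]

\subsection{The generators of degree one}
We now evaluate (\ref{MikiB}) on $W$.
A shuffle algebra version of this step underlies the difference operators of \cite{OSdiff}.
Because each color appears only once, it can be done by hand.
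Set
\[
\theta_i^+=-\ddd(z_{i+1}-tz_i),\qquad\theta_i^-=z_i-qz_{i+1}.
\]

\begin{lem}\label{Product}
There is a constant $\kappa\in\FF^\times$ such that the product of $f_0(z_0),\ldots,f_{\ell-1}(z_{\ell-1})$, taken in any order, acts on $W$ by
\[
-\kappa\,\frac{\theta_0\cdots\theta_{\ell-1}}{z_0\cdots z_{\ell-1}}\;\DD(\qqq^{1/2}z).
\]
Here $\theta_i=\theta_i^+$ if $f_i$ stands to the left of $f_{i+1}$, and $\theta_i=\theta_i^-$ otherwise.
\end{lem}

\begin{proof}
Move all multiplication operators to the left and all $z_i^{1-H_{i,0}}$ to the right.
Only neighboring colors interact.
If $f_i$ is to the left of $f_{i+1}$, then the exponentials produce $\Omega[qz_{i+1}/z_i]$, and moving $z_i^{1-H_{i,0}}$ past $e^{-\alpha_{i+1}}$ produces $\ddd^{1/2}z_i^{-1}$.
Otherwise we get $\Omega[tz_i/z_{i+1}]$ and $\ddd^{-1/2}z_{i+1}^{-1}$.
The product of the $e^{-\alpha_i}$ is a fixed sign times a factor $-1$ for each pair $(i,i+1)$ of the second kind.
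Altogether, the pair $(i,i+1)$ contributes
\[
\frac{\ddd^{1/2}}{z_i-qz_{i+1}}\qquad\hbox{or}\qquad\frac{-\ddd^{-1/2}}{z_{i+1}-tz_i},
\]
and in both cases this equals
\[
\frac{-\ddd^{-1/2}\,\theta_i}{z_iz_{i+1}(1-qz_{i+1}/z_i)(1-tz_i/z_{i+1})}.
\]
Since $\sum c_i=0$, the product of the $z_i^{1-H_{i,0}}$ acts by $\prod_iz_i(z_i/z_{i+1})^{c_i}$.
The exponentials combine into the multiplication and the shift of (\ref{DSeries}), evaluated at $\qqq^{1/2}z$.
\end{proof}

\begin{prop}\label{Match}
On $W$, we have $\varpi(b_{p,1})=\kappa\big((1+qt)D_p-qD_{p+1}-tD_{p-1}\big)$ for every color $p$.
\end{prop}

\begin{proof}
Replace each $f_{j,k}$ in (\ref{MikiB}) by the current $f_j(z_j)$ and expand the brackets.
Each new current goes to the right or to the left of all earlier ones.
This choice fixes $\theta_i$ for the pairs that join it to an earlier neighbor, and it affects no other $\theta_i$.
The resulting combination of the products $\theta_0\cdots\theta_{\ell-1}$ therefore factors, with one factor for each bracket.

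A color $j$ that is neither first nor last has exactly one earlier neighbor.
According to whether this is $j-1$ or $j+1$, the factor is
\[
\theta_{j-1}^+-\qqq\,\theta_{j-1}^-=-\ddd(1-qt)z_j\qquad\hbox{or}\qquad\theta_j^--\qqq\,\theta_j^+=(1-qt)z_j.
\]
The last color $p$ has two earlier neighbors, and its factor is
\[
\theta_{p-1}^+\theta_p^--\qqq^2\theta_{p-1}^-\theta_p^+=-\ddd(1-qt)z_p\big((1+qt)z_p-qz_{p+1}-tz_{p-1}\big).
\]
The scalar $-\ddd$ occurs $p$ times if $p\ne0$ and $\ell-1$ times if $p=0$, so it cancels the power of $-\ddd$ in (\ref{MikiB}).
The factors $z_j$ cancel the denominator in Lemma \ref{Product}, except for the variable of the first color.
This leaves $1/z_0$ if $p\ne0$.
If $p=0$ it leaves $1/z_1$, but extracting the modes $f_{1,1}$ and $f_{0,-1}$ inserts $z_1/z_0$.
In all cases,
\[
\varpi(b_{p,1})=\kappa(1-qt)^{\ell-1}\left[\frac{(1+qt)z_p-qz_{p+1}-tz_{p-1}}{z_0}\;\DD(\qqq^{1/2}z)\right]_0.
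\]
Rescaling all the variables by $\qqq^{-1/2}$ changes neither the fraction nor the constant term.
\end{proof}

\subsection{Proof of the Main Theorem}
By Theorem \ref{Eigen}, the $H_\lambda$ exist, are defined over $\FF$, and form a basis of $W$.
Let $b=\sum_pb_{p,1}$.
Proposition \ref{Match} gives $\varpi(b)=\kappa(1-q)(1-t)\sum_pD_p$, and so
\[
\varpi(b)H_\lambda=\kappa\,a(\lambda)H_\lambda,\qquad a(\lambda):=(1-q)(1-t)\beta(\lambda).
\]
These eigenvalues are pairwise distinct.
Every element of the horizontal Heisenberg subalgebra commutes with $\varpi(b)$ on $W$ by \ref{MikiSec}, so it preserves each line $\FF H_\lambda$.
This proves the first assertion.

For the second, summing $\beta(\lambda)$ along rows gives
\[
a(\lambda)=(1-t)\sum_{j\ge1}q^{\lambda_j}t^{j-1}=\sum_{\square\text{ addable}}\chi_\square-qt\sum_{\square\text{ removable}}\chi_\square.
\]
Taking the coefficient of $z^{-1}$ in (\ref{FockWt}) and summing over $p$, we find $b|\lambda\rangle=\qqq^{-1}\upsilon\,a(\lambda)|\lambda\rangle$.
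Since $\mathrm{T}(H_\varnothing)=|\varnothing\rangle$ and $a(\varnothing)=1$, we must have $\kappa=\qqq^{-1}\upsilon$.
Thus $\mathrm{T}(H_\lambda)$ is a nonzero vector on which $b$ acts by $\qqq^{-1}\upsilon\,a(\lambda)$, and the corresponding eigenspace in $\mathcal{F}$ is $\FF|\lambda\rangle$.\qed

\begin{thebibliography}{99}

\bibitem{BF}
R.~Bezrukavnikov and M.~Finkelberg, \emph{Wreath Macdonald polynomials and the categorical McKay correspondence}, with an appendix by V.~Vologodsky, Camb. J. Math. \textbf{2} (2014), 163--190.

\bibitem{GH}
A.~M.~Garsia and M.~Haiman, \emph{A remarkable $q,t$-Catalan sequence and $q$-Lagrange inversion}, J. Algebraic Combin. \textbf{5} (1996), 191--244.

\bibitem{Haiman}
M.~Haiman, \emph{Combinatorics, symmetric functions, and Hilbert schemes}, Current Developments in Mathematics 2002, Int. Press, 2003, 39--111.

\bibitem{Mac}
I.~G.~Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995.

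\bibitem{Miki}
K.~Miki, \emph{Toroidal braid group action and an automorphism of toroidal algebra $U_q(\mathfrak{sl}_{n+1,\mathrm{tor}})$ $(n\ge2)$}, Lett. Math. Phys. \textbf{47} (1999), 365--378.

\bibitem{OSdiff}
D.~Orr and M.~Shimozono, \emph{Difference operators for wreath Macdonald polynomials}, arXiv:2110.08808.

\bibitem{OSsurvey}
D.~Orr and M.~Shimozono, \emph{Wreath Macdonald polynomials, a survey}, arXiv:2308.12166.

\bibitem{OSW}
D.~Orr, M.~Shimozono, and J.~J.~Wen, \emph{Wreath Macdonald operators}, arXiv:2211.03851.

\bibitem{RW}
M.~Romero and J.~J.~Wen, \emph{Tesler identities for wreath Macdonald polynomials}, arXiv:2505.01732.

\bibitem{Saito}
Y.~Saito, \emph{Quantum toroidal algebras and their vertex representations}, Publ. Res. Inst. Math. Sci. \textbf{34} (1998), 155--177.

\bibitem{Szego}
G.~Szeg\H{o}, \emph{\"Uber eine Verallgemeinerung des Dirichletschen Integrals}, Math. Z. \textbf{52} (1950), 676--685.

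\bibitem{Tsym}
A.~Tsymbaliuk, \emph{Several realizations of Fock modules for toroidal $\ddot U_{q,d}(\mathfrak{sl}_n)$}, Algebr. Represent. Theory \textbf{22} (2019), 177--209; arXiv:1603.08915. (In the arXiv version, the formulas for $\varpi$ are in Section 1.4.)

\bibitem{TsymBook}
A.~Tsymbaliuk, \emph{Shuffle Approach Towards Quantum Affine and Toroidal Algebras}, Springer, 2023; arXiv:2209.04294.

\bibitem{Wen}
J.~J.~Wen, \emph{Wreath Macdonald polynomials as eigenstates}, arXiv:1904.05015.

\end{thebibliography}

\end{document}
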